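# The cutoff profile of density dependent Markov chains, with optimal error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Barbour, Brightwell and Luczak proved that a density dependent Markov chain on $\mathbb Z^d$ with an attracting fixed point has cutoff with a bounded window. Under the same hypotheses we give an asymptotic formula for the total variation distance itself, valid over an exponentially long time. For rates with Lipschitz gradients and starting points outside a null set, its error is $O(N^{-1/2})$, which is optimal. We also remove the logarithm from the best known multivariate normal approximation of the equilibrium distribution, and find the limits of the leading eigenvalues of the generator.

## 1. Introduction

### 1.1 Setting

Let $S\subset\mathbb R^d$ be closed and $\mathcal J\subset\mathbb Z^d$ finite. Let $X^N$ be a Markov chain on $S_N=\mathbb Z^d\cap NS$ that jumps from $X$ to $X+J$ at rate $Nr_J(X/N)$, for $J\in\mathcal J$. Put
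$$F=\sum_J J\,r_J,\qquad \Gamma=\sum_J JJ^\top r_J .$$
We make the assumptions of [BBL].

* **(A1)** Each $r_J$ is nonnegative on $S$ and is $C^1$, meaning the restriction of a $C^1$ function on $\mathbb R^d$.
* **(A2)** $\mathcal J$ generates $\mathbb Z^d$.
* **(A3)** At an interior point $c$ of $S$ we have $F(c)=0$ and $r_J(c)>0$ for all $J$. The eigenvalues $\lambda_1,\dots,\lambda_d$ of $A=DF(c)$ satisfy $\hat\rho:=-\max_i\operatorname{Re}\lambda_i>0$.

Fix an inner product $(\cdot,\cdot)$ with norm $\|\cdot\|$, and let $B_r$ be the closed ball of radius $r$ about $c$. Fix $\delta,\kappa>0$ such that $B_\delta\subset S$ and
$$(x-c,F(x))\le-\kappa\|x-c\|^2\qquad(x\in B_\delta).\tag{1}$$
The norm and balls used in [BBL] have this property. The *truncated chain* is $X^N$ on $NB_\delta$ with jumps out of $NB_\delta$ suppressed. The quasi-equilibrium $\pi_N$ is a stationary distribution of the truncated chain. For $Nx\in S_N$ let
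$$d_N(x,t)=d_{TV}\big(\mathrm{Law}_{Nx}(X^N_t),\pi_N\big).$$

Let $y_x$ solve $\dot y=F(y)$, $y(0)=x$. The basin $\mathcal B$ is the set of $x$ for which $y_x$ stays in $S$ and tends to $c$. Define $V_x(t)$ and the positive definite matrix $\Sigma$ by
$$\dot V_x=DF(y_x)V_x+V_xDF(y_x)^\top+\Gamma(y_x),\quad V_x(0)=0,\qquad A\Sigma+\Sigma A^\top+\Gamma(c)=0 .$$
With $\Phi$ the standard normal distribution function, write
$$|v|_\Sigma=(v^\top\Sigma^{-1}v)^{1/2},\qquad \Psi(u)=2\Phi(u/2)-1,$$
$$t_N(x)=\inf\{t\ge0:\|y_x(t)-c\|\le N^{-1/2}\}.$$

Fix a compact set $\mathcal K\subset\mathcal B$. It may contain $c$ and boundary points of $S$. By (1) and compactness, $y_x(t)\to c$ uniformly on $\mathcal K$. Let $\chi:\mathbb R^d\to[0,1]$ be smooth, compactly supported, and equal to $1$ near $B_\delta$ and near the trajectories from $\mathcal K$. Set
$$\omega(s)=s+\max_J\sup_{\|x-x'\|\le s}\|\nabla(\chi r_J)(x)-\nabla(\chi r_J)(x')\|,\qquad \varepsilon_N=\omega(N^{-1/2}).$$
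Then $\omega(us)\le(1+u)\omega(s)$ and $\varepsilon_N\to0$. If the rates are $C^{1,1}$, meaning that their gradients are locally Lipschitz, then $\varepsilon_N\asymp N^{-1/2}$.

All statements are for large $N$, and the chain is started at points $Nx\in S_N$ with $x\in\mathcal K$. The positive constants $C,a$ may depend on the model, on $\mathcal K$ and on other fixed parameters, but not on $N$, $x$ or $t$.

### 1.2 Previous results

**Cutoff.** The best general result I know is that of Barbour, Brightwell and Luczak [BBL, Theorem 1.2 and Section 4]. If $c\notin\mathcal K$, there is cutoff at $t_N(x)$ with window $O(1)$. For $\rho<\hat\rho$ and $s>0$ up to a certain multiple of $\log N$, they prove
$$d_N(x,t_N-s)\ge1-C\exp(-ae^{2\rho s}),\qquad d_N(x,t_N+s)\le Ce^{-\rho s}.$$
They compute the profile only for the immigration–death process.

**Profiles.** Gaussian profiles were obtained by diffusion approximation for the Bernoulli–Laplace urn by Olesker-Taylor and Schmid, and for the Curie–Weiss model by Karageorgiou and Prodromidis; see the account in [GP]. Goenka and Prodromidis [GP] treat the multi-urn Bernoulli–Laplace model. They find its profile under two spectral conditions, without a rate. They also show that a profile may fail to exist, and locate the mixing time within $O(1)$ in general. For flows perturbed by small Brownian noise, profiles and their failure through rotation were studied by Barrera and Jara [BJ].

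**Equilibrium.** Let $\mathrm{DN}(m,V)$ be the normal law $\mathcal N(m,V)$ rounded to the nearest lattice point. For $C^2$ rates, Barbour, Luczak and Xia [BLX] proved
$$d_{TV}(\pi_N,\mathrm{DN}(Nc,N\Sigma))=O(N^{-1/2}\log N).$$
For $d=1$, Socoll and Barbour [SB] had obtained the order $N^{-1/2}$, with a translated Poisson law.

**Spectrum.** Chazottes, Collet and Méléard [CCM] found the limiting spectrum of one-dimensional killed birth-and-death chains, which are reversible.

### 1.3 New results

**Theorem 1 (the profile).** Assume (A1)–(A3), and put
$$\eta_N(x)=\varepsilon_N+\|V_x(t_N(x))-\Sigma\|.$$
For each $0<\rho<\hat\rho$ there are $C,a$ such that, for $0\le t\le e^{aN}$,
$$\Big|d_N(x,t)-\Psi\big(\sqrt N\,|y_x(t)-c|_\Sigma\big)\Big|\le C\eta_N(x)\,e^{-\rho(t-t_N(x))_+}+Ce^{-aN}.\tag{2}$$

(a) The quantity $\eta_N(x)$ is bounded, and tends to $0$ whenever $\sqrt N\|x-c\|\to\infty$. In particular it tends to $0$ uniformly on $\mathcal K$ if $c\notin\mathcal K$.

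(b) Suppose the rates are $C^{1,1}$. Let $\Pi$ be the spectral projection of $A$ for the eigenvalues of real part $-\hat\rho$. Then
$$\zeta(x)=\lim_{t\to\infty}e^{-At}\Pi(y_x(t)-c)$$
exists on $\mathcal B$ and vanishes only on a Lebesgue null set, which is $\{c\}$ if $d=1$. If $\zeta$ has no zero in $\mathcal K$, then $\eta_N(x)\le CN^{-1/2}$.

Part (a) implies the cutoff theorem of [BBL]. Far to the left of the window, their doubly exponential bound is a complement to (2).

**Corollary 2.** Suppose $c\notin\mathcal K$. Let $\tau_N(u)$ be the first time at which $\sqrt N|y_x(t)-c|_\Sigma=u$.

(i) For $p\in(0,1)$, the mixing time satisfies
$$\inf\{t:d_N(x,t)\le p\}=\tau_N(\Psi^{-1}(p))+O(\eta_N(x)).$$

(ii) Put $\tau_N=\tau_N(1)$ and $v_N=\sqrt N(y_x(\tau_N)-c)$. For bounded $s$,
$$d_N(x,\tau_N+s)=\Psi(|e^{As}v_N|_\Sigma)+O(\eta_N(x)).$$
For $d=1$ the limit profile is therefore always $\Psi(e^{-\hat\rho s})$.

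(iii) Suppose the rates are $C^{1,1}$ and $\zeta$ has no zero in $\mathcal K$. For all $L,\vartheta>0$, uniformly for $t\le L\log N$,
$$d_N(x,t)=\Psi\big(\sqrt N|y_x(t)-c|_\Sigma\big)\big(1+O(N^{-1/2+\vartheta})\big).$$

**Theorem 3 (normal approximation).** Assume (A1)–(A3). There are $C,a,T_0$ such that, for $T_0\le t\le e^{aN}$,
$$d_{TV}\big(\mathrm{Law}_{Nx}(X^N_t),\mathrm{DN}(Ny_x(t),NV_x(t))\big)\le C\varepsilon_N .$$
Moreover $d_{TV}(\pi_N,\mathrm{DN}(Nc,N\Sigma))\le C\varepsilon_N$.

The second bound removes the logarithm from [BLX] in each fixed dimension. Unlike [BLX], we do not track the dependence on $d$.

**Theorem 4 (spectrum).** Assume (A1)–(A3). Let $Q_N$ be the generator of the truncated chain, or of the chain killed on leaving $NB_\delta$. Let $\mathcal S$ be the multiset $\{\sum_i n_i\lambda_i:n\in\mathbb Z_{\ge0}^d\}$. Take $R>0$ such that no point of $\mathcal S$ has real part $-R$.

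In the half-plane $\operatorname{Re}\lambda\ge-R$, the eigenvalues of $Q_N$, counted with algebraic multiplicity, can be matched bijectively with the points of $\mathcal S$. A point of multiplicity $m$ is within $C\varepsilon_N^{1/m}$ of its partners. In particular the spectral gap tends to $\hat\rho$.

Section 7 shows that the rate $N^{-1/2}$ in Theorems 1(b) and 3 is optimal, and that some exceptional set is needed in Theorem 1(b). It also gives a formula with error $O(N^{-1/2})$ for every irreducible instance of the model in [GP].

### 1.4 Method

Let $P$ be the transition kernel of the rescaled chain, $K$ the corresponding Gaussian kernel, and $E=P-K$. Trotter's comparison of generators gives $EK=O(\varepsilon_N)$. Van Kampen's expansion of the forward equation gives $KE=O(\varepsilon_N)$. Together with a crude coupling over time $N^{-1/2}$, the latter gives $E=O(\varepsilon_N^{1/2})$. The key step is that the identity
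$$PP-KK=EE+KE+EK$$
upgrades this to $E=O(\varepsilon_N)$. We work with exponential weights, so that this becomes an operator norm bound and perturbation theory controls long times.

## 2. Two elementary lemmas

Write $h=N^{-1/2}$, $\langle z\rangle=(1+\|z\|^2)^{1/2}$ and $w_b(z)=e^{b\langle z\rangle}$. Let $\gamma=\mathcal N(0,\Sigma)$. We identify absolutely continuous laws with their densities. The letter $U$ denotes a uniform point of the centred unit cube, independent of everything else.

**Lemma 5.** Let the covariance matrices $V,V'$ have eigenvalues in a fixed compact subset of $(0,\infty)$. For $b\in\{0,1\}$,
$$\int w_b\,|\mathcal N(m,V)-\mathcal N(m',V')|\le C\big(\|m-m'\|+\|V-V'\|\big)\max\{w_b(m),w_b(m')\}.\tag{3}$$
Also,
$$\big|d_{TV}(\mathcal N(m,V),\gamma)-\Psi(|m|_\Sigma)\big|\le C\|V-\Sigma\|\,e^{-\|m\|^2/C}.\tag{4}$$

*Proof.* For (3), differentiate the density along the segment joining the parameters.

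For (4), let $g_\theta=\mathcal N(m,\Sigma+\theta(V-\Sigma))$. Then $d_{TV}(g_\theta,\gamma)=1-\int g_\theta\wedge\gamma$, which equals $\Psi(|m|_\Sigma)$ at $\theta=0$. For almost every $\theta$,
$$|\partial_\theta(g_\theta\wedge\gamma)|\le|\partial_\theta g_\theta|\,1_{\{g_\theta\le\gamma\}}\le C\|V-\Sigma\|\langle z-m\rangle^2\sqrt{g_\theta\gamma}.$$
Integrate over $z$ and $\theta$. ∎

**Lemma 6.** Let $Y_J$, $J\in\mathcal J$, be independent Poisson variables with means in $[n/C,Cn]$, and let $Y=\sum_JJY_J$. Then
$$d_{TV}\big(\mathrm{Law}(Y+U),\mathcal N(\mathbb EY,\operatorname{Cov}Y)\big)=O(n^{-1/2}).$$

*Proof.* Consider a lattice vector $Y'$ whose covariance has eigenvalues of order $n$. Let $\phi$ be the normal density with the same mean and covariance. Since $\int\|\nabla\phi\|$ is $O(n^{-1/2})$, as is the sum over unit cells of the oscillation of $\phi$, the following are equivalent:

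1. $\sum_k|\mathbb P(Y'=k)-\phi(k)|=O(n^{-1/2})$;
2. $d_{TV}(\mathrm{Law}(Y'+U),\phi)=O(n^{-1/2})$.

A Poisson variable satisfies the first. Indeed, at $s$ standard deviations from the mean, with $|s|\le n^{1/6}$, Stirling's formula gives relative error $O((1+|s|^3)n^{-1/2})$. The remaining mass is $O(n^{-2/3})$ by fourth moments.

The second property passes to independent products and to coordinate projections. The first is preserved by unimodular maps. By (A2), the map $(k_J)\mapsto\sum_J Jk_J$ from $\mathbb Z^{\mathcal J}$ to $\mathbb Z^d$ is onto, so it splits. It is therefore a unimodular map followed by a coordinate projection. ∎

## 3. The finite-time estimate

In this section only, the $r_J$ are any nonnegative $C^1$ functions on all of $\mathbb R^d$ such that, for a constant $\Lambda\in\mathbb R$,
$$\|\nabla r_J\|\le C,\qquad\|\nabla r_J(x)-\nabla r_J(x')\|\le C\omega(\|x-x'\|),\qquad(v,DF(x)v)\le\Lambda\|v\|^2.\tag{5}$$
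The chain $X$ lives on $\mathbb Z^d$. It does not explode, since its rates grow at most linearly.

Let $y_t$ solve $\dot y=F(y)$ within a fixed compact set, and put $A_t=DF(y_t)$ and $\Gamma_t=\Gamma(y_t)$. For $x=y_t+hz+O(h^2)$, (5) gives
$$\begin{gathered}r_J(x)=r_J(y_t)+O(h\langle z\rangle),\qquad\nabla r_J(x)=\nabla r_J(y_t)+O(\varepsilon_N\langle z\rangle),\\ h^{-1}(F(x)-F(y_t))=A_tz+O(\varepsilon_N\langle z\rangle^2).\end{gathered}\tag{6}$$

The process $Z_t=h(X_t-Ny_t)$ has generator
$$\mathcal L^N_tf(z)=N\sum_Jr_J(y_t+hz)\big(f(z+hJ)-f(z)\big)-h^{-1}F(y_t)\cdot\nabla f(z).$$
Tile $\mathbb R^d$ by cubes of side $h$, called *cells*, centred at the points of $h(\mathbb Z^d-Ny_t)$. Let $[z]_t$ be the centre of the cell containing $z$. Define
$$P_{s,t}(z,\cdot)=\mathrm{Law}\big(Z_t+hU\mid Z_s=[z]_s\big).$$
Then $P_{s,u}P_{u,t}=P_{s,t}$.

Let $K_{s,t}$ be the transition kernel of the diffusion with generator $\mathcal L_tf=A_tz\cdot\nabla f+\frac12\operatorname{tr}(\Gamma_t\nabla^2f)$. Thus
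$$K_{s,t}(z,\cdot)=\mathcal N(M_{s,t}z,V_{s,t}),\qquad V_{s,t}=\int_s^tM_{u,t}\Gamma_uM_{u,t}^\top\,du,$$
where $\partial_tM_{s,t}=A_tM_{s,t}$ and $M_{s,s}=I$. By (5), $\|M_{s,t}\|\le e^{\Lambda(t-s)}$. Put $E_{s,t}=P_{s,t}-K_{s,t}$.

Fix $L$ and consider times with $0\le t-s\le L$. We say that a family of signed kernels $H_{s,t}$ is $\mathcal O(\alpha)$ if, for all $b\ge0$ and $\vartheta>0$,
$$\int w_b(z')\,|H_{s,t}|(z,dz')\le C\alpha\,w_{be^{\Lambda(t-s)}+\vartheta}(z).$$
The constant and the threshold for $N$ may depend on $\vartheta$ and, locally uniformly, on $b$. Powers of $\langle z\rangle$ are absorbed by $\vartheta$. Composing $\mathcal O(\alpha)$ and $\mathcal O(\alpha')$ kernels over adjacent time intervals gives an $\mathcal O(\alpha\alpha')$ kernel.

**Lemma 7 (moments).** Both $P_{s,t}$ and $K_{s,t}$ are $\mathcal O(1)$. If $\Lambda<0$, one may take $L=\infty$.

*Proof.* For bounded $\beta\ge0$ we have $\|\nabla^2w_\beta\|\le C\beta w_\beta$ and $w_\beta(z+v)\le e^{\beta\|v\|}w_\beta(z)$. Also
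$$\big(z,h^{-1}(F(y_u+hz)-F(y_u))\big)\le\Lambda\|z\|^2 .$$
Taylor's formula therefore gives
$$\mathcal L_u^Nw_\beta\le\beta w_\beta\{(\Lambda+Ch)\langle z\rangle+C\},$$
and the same holds for $\mathcal L_u$.

Choose $\Lambda'>\Lambda$, negative if $\Lambda$ is, so close to $\Lambda$ that $be^{\Lambda'(t-s)}\le be^{\Lambda(t-s)}+\vartheta$ for all $t-s\le L$. With $\beta(u)=be^{\Lambda'(t-u)}$,
$$(\partial_u+\mathcal L^N_u)w_{\beta(u)}\le\beta(u)w_{\beta(u)}\{C-\tfrac12(\Lambda'-\Lambda)\langle z\rangle\}\le C\beta(u).$$
The integral $\int_s^t\beta(u)\,du$ is bounded. Dynkin's formula up to exit times of bounded sets, followed by Fatou's lemma, gives the claim. Rounding and adding $hU$ change the weights by bounded factors. ∎

**Lemma 8 (smooth test functions).** If $f\in C^3$ and $\|\nabla^kf\|\le w_b$ for $0\le k\le3$, then
$$|E_{s,t}f|\le C\varepsilon_N\,w_{be^{\Lambda(t-s)}+\vartheta}.$$
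If $\Lambda<0$, one may take $L=\infty$.

*Proof.* Let $f_u=K_{u,t}f$, so that $(\partial_u+\mathcal L_u)f_u=0$. We have $f_u(z)=\mathbb Ef(M_{u,t}z+G)$, where $G$ is a centred Gaussian vector with bounded covariance. Hence
$$\|\nabla^kf_u\|\le Ce^{\Lambda(t-u)}w_{be^{\Lambda(t-u)}}\qquad(k=1,2,3).$$
Taylor's formula and (6) give
$$|(\mathcal L_u^N-\mathcal L_u)f_u(z)|\le C\varepsilon_Ne^{\Lambda(t-u)}\langle z\rangle^2w_{be^{\Lambda(t-u)}}(z).$$
The stopped moment bounds in the proof of Lemma 7 justify Dynkin's formula:
$$\mathbb Ef(Z_t)-f_s(Z_s)=\int_s^t\mathbb E\big[(\mathcal L^N_u-\mathcal L_u)f_u(Z_u)\big]\,du.$$
Apply Lemma 7 to the integrand. Replacing $z$ by $[z]_s$ and $Z_t$ by $Z_t+hU$ costs at most $Ch$ times the required weight, and $h\le\varepsilon_N$. ∎

**Remark.** These two proofs use nonnegativity of the rates only along $y$ and at states the chain can visit. They do not need $\Gamma_t$ to be invertible.

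For the rest of this section, assume that $L<\infty$ and that all $r_J(y_t)$ are bounded below by a positive constant. The eigenvalues of $V_{s,t}$ are then of order $t-s$.

**Lemma 9 (smooth initial laws).** If $s+h\le u\le t$, then
$$K_{s,u}E_{u,t}=\mathcal O\big(\varepsilon_N+h(u-s)^{-1/2}\big).$$

*Proof.* Fix $z_0$. For $u\le v\le t$, put
$$g_v=K_{s,v}(z_0,\cdot),\qquad\tilde g_v=\mathcal N(M_{s,v}z_0,2V_{s,v}),\qquad\sigma=\sqrt{v-s}\ge h.$$
For $k\le3$ and $\|z'-z\|\le Ch$,
$$\|\nabla^kg_v(z')\|\le C\sigma^{-k}\tilde g_v(z).\tag{7}$$

Let $p_v(X)$ be the $g_v$-mass of the cell centred at $h(X-Ny_v)$. Let $\mathcal Q$ and $\mathsf P_t$ be the generator and semigroup of $X$, and put $R_v=p_v\mathcal Q-\partial_vp_v$. Differentiating $p_v\mathsf P_{t-v}$, which is legitimate by the Gaussian decay of $p_v$, gives
$$p_u\mathsf P_{t-u}-p_t=\int_u^tR_v\mathsf P_{t-v}\,dv.\tag{8}$$

Write $x=X/N$ and $g=g_v$. The cells move with velocity $-h^{-1}F(y_v)$. So $R_v(X)$ is the integral over the cell of $X$ of
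$$\varrho_v(z)=N\sum_J\big[r_J(x-h^2J)g(z-hJ)-r_J(x)g(z)\big]+h^{-1}F(y_v)\cdot\nabla g(z)-\partial_vg(z).$$
On this cell $x=y_v+hz+O(h^2)$. We split the sum in two and use (6), (7) and $\sum_JJ\cdot\nabla r_J(y_v)=\operatorname{tr}A_v$:
$$N\sum_J[r_J(x-h^2J)-r_J(x)]\,g(z-hJ)=-(\operatorname{tr}A_v)g+O\big((\varepsilon_N\langle z\rangle+h\sigma^{-1})\tilde g_v\big),$$
$$N\sum_Jr_J(x)[g(z-hJ)-g(z)]=-h^{-1}F(x)\cdot\nabla g+\tfrac12\operatorname{tr}(\Gamma(x)\nabla^2g)+O\big(h\langle z\rangle\sigma^{-3}\tilde g_v\big).$$
The Fokker–Planck equation is
$$\partial_vg=-(\operatorname{tr}A_v)g-A_vz\cdot\nabla g+\tfrac12\operatorname{tr}(\Gamma_v\nabla^2g).$$
By (6) the main terms cancel, leaving
$$|\varrho_v(z)|\le C\langle z\rangle^2(\varepsilon_N\sigma^{-1}+h\sigma^{-3})\,\tilde g_v(z).$$

By (7), $g_t$ differs from its cell averages by at most $Ch(t-s)^{-1/2}\tilde g_t$. Hence (8) gives
$$\int w_b\,|K_{s,u}E_{u,t}|(z_0,\cdot)\le\int_u^t\!\!\int|\varrho_v|\,(P_{v,t}w_b)\,dz\,dv+Ch(t-s)^{-1/2}\int w_b\,\tilde g_t .$$
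By Lemma 7 and Gaussian integration,
$$\int\langle z\rangle^2\tilde g_v\,(P_{v,t}w_b)\,dz\le Cw_{be^{\Lambda(t-s)}+\vartheta}(z_0),$$
and $\int w_b\tilde g_t$ obeys the same bound. Finally,
$$\int_u^t(\varepsilon_N\sigma^{-1}+h\sigma^{-3})\,dv\le C\varepsilon_N+2h(u-s)^{-1/2}.\qquad∎$$

**Lemma 10 (a short first step).** $E_{s,s+h}=\mathcal O(h^{1/2})$.

*Proof.* If $\|z\|>h^{-1/2}$, then $h^{1/2}\langle z\rangle\ge1$ and Lemma 7 suffices. So assume $\|z\|\le h^{-1/2}$. Put $z'=[z]_s$, $\mu=P_{s,s+h}(z,\cdot)$ and $\nu=K_{s,s+h}(z,\cdot)$.

Let $\tilde X$ start from $X_s$ and jump by $J$ at the deterministic rate $Nr_J(y_v+hz')$ at time $v$. Put $\tilde Z_v=h(\tilde X_v-Ny_v)$. For $s\le v\le s+h$, the vector $\tilde Z_v-z'$ has mean $O(h\langle z\rangle)$ and covariance $O(h)$. Thus $\mathbb E\|\tilde Z_v-z'\|\le Ch^{1/2}$.

Couple $X$ and $\tilde X$ by matching jumps as far as possible. They separate at rate at most $Ch^{-1}\|\tilde Z_v-z'\|$. So they separate by time $s+h$ with probability at most $Ch^{1/2}$.

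The jump counts of $\tilde X$ on $[s,s+h]$ are independent Poisson variables with means of order $Nh=h^{-1}$. By Lemma 6, $\tilde Z_{s+h}+hU$ is within $Ch^{1/2}$ in total variation of a normal law with
$$\text{mean }z+O(h\langle z\rangle),\qquad\text{covariance }h\Gamma_s+O(h^2\langle z\rangle).$$
The normal law $\nu$ has parameters of the same form. Rescale by $h^{-1/2}$ and apply (3) with $b=0$. This gives $d_{TV}(\mu,\nu)\le Ch^{1/2}\langle z\rangle$.

To insert the weight, note that
$$\int w_b|\mu-\nu|\le2w_b(z)\,d_{TV}(\mu,\nu)+b\int\|z''-z\|\big(w_b(z)+w_b(z'')\big)(\mu+\nu)(dz'').$$
For both $Z$ and the diffusion, the drift and the rate of quadratic variation at a point $z''$ are $O(\langle z''\rangle)$. Lemma 7 therefore gives $\int\|z''-z\|^2(\mu+\nu)(dz'')\le Ch\,w_\vartheta(z)$. The Cauchy–Schwarz inequality and Lemma 7 for $w_{2b}$ bound the last display by $Ch^{1/2}w_{b+\vartheta}(z)$. Since $\vartheta$ is arbitrary and $e^{\Lambda h}\to1$, this proves the lemma. ∎

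**Proposition 11.** For $1/L\le t-s\le L$, we have $E_{s,t}=\mathcal O(\varepsilon_N)$.

*Proof.* For $h\le t-s\le L$, Lemmas 7, 9 and 10 give
$$E_{s,t}=E_{s,s+h}P_{s+h,t}+K_{s,s+h}E_{s+h,t}=\mathcal O(h^{1/2}+\varepsilon_N)=\mathcal O(\varepsilon_N^{1/2}).$$
Now let $t-s\ge1/L$ and $u=(s+t)/2$, and write
$$E_{s,t}=E_{s,u}E_{u,t}+K_{s,u}E_{u,t}+E_{s,u}K_{u,t}.$$
The first term is $\mathcal O(\varepsilon_N)$ by the bound just proved. The second is $\mathcal O(\varepsilon_N)$ by Lemma 9.

For the third, take a measurable $f$ with $|f|\le w_b$. Since $t-u\ge1/(2L)$, differentiating the Gaussian density shows that $K_{u,t}f$ and its first three derivatives are bounded by $Cw_{be^{\Lambda(t-u)}}$. Apply Lemma 8 and take the supremum over $f$. ∎

## 4. Proof of Theorem 3

We return to the original rates. Constants now may also depend on a fixed $\rho\in(0,\hat\rho)$.

### 4.1 A globally contracting extension

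Let $\ell_J$ be the affine approximation of $r_J$ at $c$. Take a small $\delta'\le\delta/2$. Let $\chi_0$ be a smooth function with values in $[0,1]$, equal to $1$ on $B_{\delta'}$ and to $0$ off $B_{2\delta'}$, with gradient $O(1/\delta')$. Define
$$\hat r_J(x)=\ell_J(x)+\chi_0(x)\big(r_J(x)-\ell_J(x)\big)+C_1r_J(c)\big(1-\chi_0(x)\big)\|x-c\|.$$
These rates equal $r_J$ on $B_{\delta'}$. They are positive everywhere if $\delta'$ is small and $C_1$ is large.

The last term does not affect the drift, because $\sum_JJr_J(c)=0$. The derivative of the new drift is therefore within $C\omega(2\delta')$ of $A$ everywhere. By (1), $(v,Av)\le-\kappa\|v\|^2$. So we can fix $\delta'$ such that the $\hat r_J$ satisfy (5) with $\Lambda=-\kappa/2$.

### 4.2 Exit bounds

We use a Lyapunov function from [BLX]. For $X\in NB_\delta$, put $z=h(X-Nc)$ and $\Theta(X)=e^{\theta\|z\|^2}$. A jump by $J$ changes the exponent by
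$$\Delta_J=\theta\big(2h(z,J)+h^2\|J\|^2\big).$$
For small $\theta>0$ we have $|\Delta_J|\le1$. By (1), the generator of $X^N$ then satisfies
$$\mathcal Q\Theta\le\Theta\,N\sum_Jr_J(X/N)(\Delta_J+\Delta_J^2)\le\big(C-\theta\kappa\|z\|^2\big)\Theta\le C'-\Theta.$$
Suppressed jumps would increase $\Theta$, so this also holds for the truncated chain. Stationarity and optional stopping give
$$\pi_N(\Theta)\le C,\qquad\mathbb P_X(\text{leave }NB_{\delta'}\text{ by time }t)\le(\Theta(X)+Ct)\,e^{-\theta\delta'^2N}.\tag{9}$$

Choose $T$ with $y_x(T)\in B_{\delta'/4}$ for all $x\in\mathcal K$. Let $\hat X$ start at $Nx$, use the rates $\chi r_J$ until time $T$, and use the rates $\hat r_J$ afterwards.

We use the standard exponential law of large numbers, which follows from an exponential martingale bound and Gronwall's inequality [BBL, Lemma 3.2]. For each fixed $\epsilon>0$,
$$\mathbb P\Big(\sup_{t\le T}\|\hat X_t/N-y_x(t)\|>\epsilon\Big)\le Ce^{-aN}.$$
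Couple $\hat X$ and $X^N$ so that they agree as long as their rates agree. With (9), and after decreasing $a$, we get
$$d_{TV}\big(\mathrm{Law}(X^N_t),\mathrm{Law}(\hat X_t)\big)\le Ce^{-aN}\qquad(t\le e^{aN}).\tag{10}$$

### 4.3 The law at time $t$

Define $P_{s,t}$, $K_{s,t}$ and $E_{s,t}$ for $\hat X$ along $y_x$. Then $K_{0,t}(0,\cdot)=\mathcal N(0,V_x(t))$. On $[0,T]$, Lemmas 7 and 8 apply from $s=0$, $z=0$, by the remark following them. On $[T,\infty)$ all of Section 3 applies, with $\Lambda<0$.

For $t\ge T+1$,
$$E_{0,t}=P_{0,t-1}E_{t-1,t}+P_{0,T}E_{T,t-1}K_{t-1,t}+E_{0,T}K_{T,t}.$$
Apply this at $z=0$ to any $f$ with $|f|\le w_1$. The first term is $O(\varepsilon_N)$ by Proposition 11 and Lemma 7. The functions $K_{t-1,t}f$ and $K_{T,t}f$, and their first three derivatives, are bounded by $Cw_1$. So the other two terms are $O(\varepsilon_N)$ by Lemmas 7 and 8, using $L=\infty$ after time $T$. Thus
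$$\int w_1\big|P_{0,t}(0,\cdot)-\mathcal N(0,V_x(t))\big|\le C\varepsilon_N\qquad(t\ge T+1).\tag{11}$$
Rounding to the lattice and using (10) proves the first bound of Theorem 3, with $T_0=T+1$.

### 4.4 The semigroup near equilibrium

Now apply Section 3 with the rates $\hat r_J$ and the constant solution $y\equiv c$. Write $P_t,K_t$ for the resulting time-homogeneous kernels. Identify the law of a lattice variable $X$ with the density of $h(X+U-Nc)$. This preserves total variation distances.

The kernels act on the right on the Banach space $\mathbb L=L^1(w_1\,dz)$. They preserve the subspace $\mathbb L_0$ of functions with integral zero. Proposition 11, with $b=1$ and small $\vartheta$, gives the operator norm bound
$$\|P_t-K_t\|_{\mathbb L}\le C\varepsilon_N,\quad\text{locally uniformly in }t\in(0,\infty).\tag{12}$$

We have $K_t(z,\cdot)=\mathcal N(e^{At}z,\Sigma-e^{At}\Sigma e^{A^\top t})$ and $\|e^{At}\|\le e^{-\kappa t}$. So for $t\ge1$, (3) gives
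$$\|K_t(z,\cdot)-\gamma\|_{\mathbb L}\le C\|e^{At}\|\,w_1(z).$$
Hence $\|K_t\|_{\mathbb L_0}\le C\|e^{At}\|$.

Take $\rho<\rho'<\hat\rho$, and fix $L$ with $\|K_L\|_{\mathbb L_0}\le\frac12e^{-\rho'L}$. By (12), $\|P_L\|_{\mathbb L_0}\le e^{-\rho'L}$ for large $N$. With Lemma 7, this gives the first of the bounds
$$\|P_t\|_{\mathbb L_0}\le Ce^{-\rho't},\qquad\|P_t-K_t\|_{\mathbb L_0}\le C\varepsilon_Nte^{-\rho't}\le C\varepsilon_Ne^{-\rho t}\qquad(t\ge1).\tag{13}$$
The second follows by telescoping over $\lfloor t\rfloor$ equal time steps and using (12).

Since $\gamma K_1=\gamma$, we have $\gamma P_{n+1}-\gamma P_n=\gamma(P_1-K_1)P_n$. By (12) and (13), $\gamma P_n$ converges to a probability density $\hat\pi$ with
$$\|\hat\pi-\gamma\|_{\mathbb L}\le C\varepsilon_N.\tag{14}$$
This density is invariant under every $P_t$, because $(\gamma P_t-\gamma)P_n\to0$.

Start the truncated chain and the $\hat r$-chain together from $\pi_N$. By (9), $\|\pi_N\|_{\mathbb L}\le C$ and
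$$d_{TV}(\pi_N,\pi_NP_t)\le C(1+t)e^{-\theta\delta'^2N}.$$
Taking $t=N$ and applying (13) to $\pi_N-\hat\pi$, we obtain
$$d_{TV}(\pi_N,\hat\pi)\le Ce^{-aN}.\tag{15}$$
Together, (14) and (15) complete the proof of Theorem 3. ∎

## 5. Proofs of Theorem 1 and Corollary 2

Write $\xi_t=y_x(t)-c$, $m_t=\sqrt N\xi_t$ and $W_t=V_x(t)-\Sigma$. We drop $x$ from $t_N$ and $\eta_N$. Let $A_t$ and $M_{s,t}$ be taken along $y_x$.

### 5.1 Deterministic estimates

Both $\xi_t$ and $M_{s,t}$ solve linear equations whose coefficient matrices are bounded and tend to $A$, uniformly in $x$. By Gronwall's inequality, for every $\rho<\hat\rho$ and $s\le t$,
$$\|M_{s,t}\|\le Ce^{-\rho(t-s)},\qquad e^{-C(t-s)}\|\xi_s\|\le\|\xi_t\|\le Ce^{-\rho(t-s)}\|\xi_s\|.\tag{16}$$
Also $W_0=-\Sigma$, and
$$\dot W_t=A_tW_t+W_tA_t^\top+O(\omega(\|\xi_t\|)),\qquad\dot m_t=Am_t+O(\varepsilon_N\langle m_t\rangle\|m_t\|).\tag{17}$$

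Put $t^*=\max(t_N,T+1)$, so that $\|m_{t^*}\|\le C$. We claim that, for some constant $q$,
$$\|W_t\|\le C\eta_N\langle m_t\rangle^q\qquad(0\le t\le t^*+1).\tag{18}$$
For $s$ between $t$ and $t_N$, (16) gives $\omega(\|\xi_s\|)\le C\varepsilon_N\langle m_t\rangle$. Gronwall's inequality for (17), run from $t_N$ in either direction, yields
$$\|W_t\|\le Ce^{C|t-t_N|}\eta_N\langle m_t\rangle.$$
Moreover $e^{\rho|t-t_N|}\le C\langle m_t\rangle$. For $t<t_N$ this follows from (16) and $\|m_{t_N}\|=1$. For $t\ge t_N$ it holds because $t-t_N\le T+2$. This proves (18).

### 5.2 Proof of (2)

Let $\mu_t$ be the density of $h(\hat X_t+U-Nc)$, and let $\nu_t=\mathcal N(m_t,V_x(t))$. By (10) and (15), it suffices to prove (2) with $d_{TV}(\mu_t,\hat\pi)$ in place of $d_N(x,t)$. For $t\ge T+1$ the eigenvalues of $V_x(t)$ lie in a fixed compact subset of $(0,\infty)$, so Lemma 5 applies.

*Case $t\le T+1$.* By Lemma 7 and (14), the integrals $\int w_1(z-m_t)\mu_t(z)\,dz$ and $\int w_1\hat\pi$ are bounded. Testing on the set $\{\|z\|\ge\|m_t\|/2\}$ gives
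$$1-d_{TV}(\mu_t,\hat\pi)\le Ce^{-\|m_t\|/2}.$$
The same bound holds for $1-\Psi(|m_t|_\Sigma)$. By (16), this bound is at most $C\langle m_0\rangle^{-q}$. By (18) at $t=0$, where $W_0=-\Sigma$, that is at most $C\eta_N$.

*Case $T+1\le t\le t^*+1$.* By (11), (14), (4) and (18),
$$\big|d_{TV}(\mu_t,\hat\pi)-\Psi(|m_t|_\Sigma)\big|\le C\varepsilon_N+C\eta_N\langle m_t\rangle^qe^{-\|m_t\|^2/C}\le C\eta_N.$$

*Case $t=t^*+s$ with $s\ge1$.* Since $m_{t^*}$ is bounded, (11) gives $\|\mu_{t^*}-\nu_{t^*}\|_{\mathbb L}\le C\varepsilon_N$. Write
$$\mu_t-\hat\pi=(\nu_{t^*}-\gamma)K_s+(\nu_{t^*}-\gamma)(P_s-K_s)+\big[(\mu_{t^*}-\nu_{t^*})-(\hat\pi-\gamma)\big]P_s.$$
By (13) and (14), the last two terms have norm $O(\varepsilon_Ne^{-\rho s})$. The first term is
$$\mathcal N\big(e^{As}m_{t^*},\ \Sigma+e^{As}W_{t^*}e^{A^\top s}\big)-\gamma.$$
By (4) and (18), therefore,
$$d_{TV}(\mu_t,\hat\pi)=\Psi(|e^{As}m_{t^*}|_\Sigma)+O(\eta_Ne^{-\rho s}).$$
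Finally, use (17), and (16) with some $\rho'\in(\rho,\hat\rho)$. They give
$$\|m_t-e^{As}m_{t^*}\|\le C\varepsilon_Nse^{-\rho's}\le C\varepsilon_Ne^{-\rho s}.$$
Since $\Psi$ is Lipschitz and $0\le t^*-t_N\le T+1$, (2) follows.

### 5.3 Proofs of (a) and (b)

By (16) and (17),
$$\|W_t\|\le Ce^{-2\rho t}+C\int_0^te^{-2\rho(t-s)}\omega(\|\xi_s\|)\,ds.\tag{19}$$
This is bounded, and tends to $0$ as $t\to\infty$, uniformly on $\mathcal K$. By (16), $t_N\ge C^{-1}\log(\sqrt N\|x-c\|)$. This proves (a).

For (b), we have $\dot\xi_t=A\xi_t+O(e^{-2\rho t})$. Choose $\rho<\hat\rho<\beta<\beta'<2\rho$ such that every eigenvalue of real part less than $-\hat\rho$ has real part less than $-\beta'$. Here $\beta$ may be arbitrarily close to $\hat\rho$. Since $\|e^{-At}\Pi\|\le Ce^{\beta t}$, variation of constants shows that the limit $\zeta$ exists uniformly on $\mathcal K$, and that
$$\xi_t=e^{At}\zeta(x)+O(e^{-\beta't}).$$

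Suppose the continuous function $\zeta$ has no zero in $\mathcal K$. Then $c\notin\mathcal K$ and $\|e^{At}\zeta(x)\|\ge C^{-1}e^{-\beta t}$. So $\|\xi_t\|\asymp\|e^{At}\zeta(x)\|$ for all $t\ge0$, using (16) for bounded $t$. Consequently
$$\|\xi_s\|\le Ce^{\beta(t-s)}\|\xi_t\|\qquad(s\le t).\tag{20}$$
Insert this in (19), using $\omega(s)\le Cs$, $\beta<2\rho$ and $\|\xi_0\|\ge1/C$. We get $\|W_t\|\le C\|\xi_t\|$, so $\eta_N\le CN^{-1/2}$.

It remains to study the zero set. For $x\in B_\delta$ we likewise have $\dot M_{0,t}=AM_{0,t}+O(e^{-2\rho t})$. So $e^{-At}\Pi M_{0,t}$, which is the $x$-derivative of $e^{-At}\Pi\xi_t$, converges uniformly. Thus $\zeta$ is $C^1$ near $c$, with $D\zeta(c)=\Pi\ne0$. Near $c$ its zero set lies in a $C^1$ hypersurface, and is $\{c\}$ if $d=1$. The global statement follows because $\zeta(y_x(n))=e^{An}\zeta(x)$ and the time-$n$ maps of the flow are $C^1$ diffeomorphisms onto their images. ∎

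### 5.4 Proof of Corollary 2

The equation for $\Sigma$ gives, as $\xi_t\to0$,
$$\frac d{dt}|\xi_t|^2_\Sigma=-\xi_t^\top\Sigma^{-1}\Gamma(c)\Sigma^{-1}\xi_t+o(|\xi_t|_\Sigma^2).\tag{21}$$
So after a fixed time, $\log|m_t|_\Sigma$ decreases at a rate in $[1/C,C]$. Before that time, $|m_t|_\Sigma\ge\sqrt N/C$. Hence $\Psi(|m_t|_\Sigma)$ crosses the level $p$ just once, with slope bounded away from zero nearby. Now (2) gives (i).

Part (ii) follows from (2) and the second equation of (17).

For (iii), (16) and (20) give $\Psi(|m_t|_\Sigma)\ge C^{-1}e^{-\beta(t-t_N)_+}$. Divide (2) by this, choosing $\beta-\rho<\vartheta/L$. ∎

## 6. Proof of Theorem 4

Define $\bar P_t$ as $P_t$ was defined in Section 4.4, but for the chain generated by $Q_N$. Set $\bar P_t(z,\cdot)=0$ if the cell of $z$ corresponds to a lattice point outside $NB_\delta$. On the complexification of $\mathbb L$, this operator has finite rank. Its nonzero eigenvalues, with algebraic multiplicities, are those of $e^{tQ_N}$.

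*Step 1: norm convergence.* Let $t$ range over a compact subset of $(0,\infty)$. The proof of Lemma 7 applies to $\bar P_t$, by (1), since truncation and killing only decrease the generator applied to $w_\beta$. Hence $(\bar P_t+P_t)w_1\le Cw_b$ for some $b<1$. For $\|z\|\ge\delta'\sqrt N/4$, this is at most $Ce^{-a\sqrt N}w_1(z)$.

For smaller $z$, (9) shows that $\bar P_t(z,\cdot)$ and $P_t(z,\cdot)$ are within $Ce^{-aN}$ in $L^1$. By Cauchy–Schwarz and the moment bound for $w_2$, they are within $Ce^{-aN/2}w_1(z)$ in $\mathbb L$. With (12), we obtain
$$\|\bar P_t-K_t\|_{\mathbb L}\le C\varepsilon_N.\tag{22}$$
In particular $K_t$ is compact.

*Step 2: the spectrum of $K_t$.* The answer is classical in other function spaces [MPP]; here is a proof for $\mathbb L$. Polynomials belong to the dual of $\mathbb L$. For a polynomial $f$, the function $K_tf(z)$ is $f(e^{At}z)$ plus terms of lower degree. Triangularising $A$ shows that, on polynomials of degree at most $k$, the eigenvalues are $\exp(t\sum_i n_i\lambda_i)$ with $\sum_i n_i\le k$.

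Let $\mathsf R$ be the Riesz projection of $K_t$ at a nonzero complex number $\mu$. Its adjoint restricts to the spectral projection on each of these finite-dimensional spaces. So $\mathsf R^*$ maps the polynomials onto a space of dimension
$$\#\Big\{n:\exp\Big(t\sum_i n_i\lambda_i\Big)=\mu\Big\}.$$
If $\operatorname{rank}\mathsf R$ were larger, some nonzero $g$ in the range of $\mathsf R$ would have all its moments zero. This is impossible, because $g$ is exponentially integrable. Thus the nonzero spectrum of $K_t$ is $e^{t\mathcal S}$, with multiplicities.

*Step 3: imaginary parts.* By (3), $\|K_{1+s}-K_1\|_{\mathbb L}\le Cs$ for $0\le s\le1$. Let $\lambda$ be an eigenvalue of $Q_N$ with $\operatorname{Re}\lambda\ge-R$. Applying $\bar P_{1+s}-\bar P_1$ to a left eigenvector and using (22) gives
$$|e^{\lambda s}-1|\le Ce^R(\varepsilon_N+s).$$
If $|\operatorname{Im}\lambda|\ge\pi$, take $s=\pi/|\operatorname{Im}\lambda|$. The left side is then at least $1$. Hence $|\operatorname{Im}\lambda|$ is bounded independently of $N$.

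*Step 4: conclusion.* Fix $t>0$ so small that $t|\operatorname{Im}\lambda|<\pi/2$ for all these eigenvalues and for all points of $\mathcal S$ in the half-plane. By (22), the resolvent of $\bar P_t$ converges to that of $K_t$, uniformly on closed sets disjoint from the spectrum of $K_t$. The Riesz projections therefore converge in norm, and eventually have equal ranks.

This matches the eigenvalues of modulus at least $e^{-Rt}$. At an eigenvalue of multiplicity $m$, the resolvent of $K_t$ has a pole of order at most $m$. By a Neumann series, the matching eigenvalues of $\bar P_t$ lie within $C\varepsilon_N^{1/m}$. Taking principal logarithms completes the proof. ∎

## 7. Applications and sharpness

### 7.1 The generalized Bernoulli–Laplace model

There are $k$ urns holding $N$ balls each, with $N$ balls of each of $k$ colours. At rate $N$, one ball is drawn from each urn, and the drawn balls are moved by a random permutation with a fixed law. Let $\mathsf U_{ij}$ be the probability that this permutation sends $i$ to $j$, and assume that $\mathsf U$ is irreducible. Let $c$ be the matrix with all entries $1/k$, and $\|\cdot\|_F$ the Frobenius norm.

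**Corollary 12.** The worst-case total variation distance to stationarity satisfies
$$\sup_{t\ge0}\Big|d_N(t)-\Psi\big(\sqrt{kN}\,\|e^{t(\mathsf U-I)}-c\|_F\big)\Big|=O(N^{-1/2}).$$

This needs neither spectral condition of [GP]. As in Corollary 2(i), it locates the mixing time within $O(N^{-1/2})$, where [GP] gives $O(1)$ in general.

*Proof.* We use the following facts from [GP, Sections 1–2].

* The matrix of colour counts is an irreducible density dependent chain, with polynomial rates that are positive at $c$.
* Its drift is $F(x)=x(\mathsf U-I)$.
* Its limiting stationary covariance gives $|v|_\Sigma^2=k\|v\|_F^2$.
* The state $NI$ is a worst starting state.

In the coordinates given by the upper left $(k-1)\times(k-1)$ block, (A1)–(A3) hold, and $S=\mathcal B$ is the polytope of doubly stochastic matrices. Theorem 1 with $\mathcal K=S$ and $t=N$ shows that the true stationary law is exponentially close to $\pi_N$.

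The matrix $y_I(t)-c=e^{t(\mathsf U-I)}-c$ has an eigenvalue of modulus $e^{-\hat\rho t}$. So it is not $O(e^{-\beta't})$, and $\zeta(I)\ne0$. Apply Theorem 1(b) with $\mathcal K=\{I\}$. For $t>e^{aN}$ both terms are exponentially small, since $d_N$ is nonincreasing. ∎

### 7.2 Planar spirals

Let $d=2$ and let $A$ have non-real eigenvalues. Start from $x_N=x+O(1/N)$, with $x_N,x\in\mathcal K$ and $c\notin\mathcal K$. By a *limit profile* we mean a pointwise limit of $d_N(x_N,a_N+s)$, with $a_N=O(\log N)$, that takes some value in $(0,1)$.

**Corollary 13.** A limit profile exists if and only if $\Gamma(c)=2\hat\rho\,\Sigma$.

*Proof.* By Gronwall's inequality up to time $T$ and contraction afterwards, $y_{x_N}-y_x=O(1/N)$ uniformly in time. So in Corollary 2(ii) we may compute $\tau_N$ and $v_N$ from $y_x$.

In real Jordan coordinates, the angular velocity of $y_x(t)-c$ has a nonzero limit. By (21), $\tau_N\to\infty$ and $\tau_{N+1}-\tau_N\to0$. Hence every $v$ with $|v|_\Sigma=1$ is a limit point of $(v_N)$.

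If a limit profile exists, then $a_N-\tau_N$ is bounded, by (2). Passing to subsequences shows that the profile is a translate of each function $s\mapsto\Psi(|e^{As}v|_\Sigma)$. These functions are strictly decreasing and agree at $0$, so they must coincide. Comparing derivatives at $0$ shows that $\Gamma(c)$ is a multiple of $\Sigma$. The multiple is $2\hat\rho$, since $\operatorname{tr}(\Sigma^{-1}\Gamma(c))=-2\operatorname{tr}A=4\hat\rho$.

Conversely, if $\Gamma(c)=2\hat\rho\Sigma$, then $|e^{As}v|_\Sigma=e^{-\hat\rho s}$ for all unit $v$. ∎

Consider the SIR epidemic of [BBL, Example 2], with infection, immigration and recovery parameters $\alpha,\beta,\gamma$ and $\alpha\beta<4\gamma^2$. The matrices computed there give
$$\Gamma(c)=\begin{pmatrix}2\beta&-\beta\\-\beta&2\beta\end{pmatrix},\qquad2\hat\rho\Sigma=\begin{pmatrix}\beta+\gamma^2/\alpha&-\beta\\-\beta&\beta+\alpha\beta^2/\gamma^2\end{pmatrix}.$$
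So this epidemic has a limit profile exactly when $\alpha\beta=\gamma^2$.

### 7.3 The rate $N^{-1/2}$ is optimal

Take $d=1$, $r_1=1$ and $r_{-1}(x)=x$. Then $c=\Sigma=1$, and $\pi_N$ is exponentially close to $\mathrm{Po}(N)$.

From $x=0$, the law at time $t=\frac12\log N$ is $\mathrm{Po}(N-\sqrt N)$. The two Poisson mass functions cross after an integer $n=N-\frac12\sqrt N+O(1)$. Their total variation distance is therefore
$$\int_{N-\sqrt N}^N\frac{e^{-v}v^n}{n!}\,dv.$$
Substitute $v=n+s\sqrt n$. By Stirling's formula the integrand becomes $\Phi'(s)\big(1+s^3/(3\sqrt n)+O(1/N)\big)$. The interval has midpoint $O(N^{-1/2})$ and length $1+\frac14N^{-1/2}+O(1/N)$. Hence
$$d_N(0,\tfrac12\log N)=\Psi(1)+\tfrac14\Phi'(\tfrac12)\,N^{-1/2}+O(1/N).$$
So the rate in Theorem 1(b) cannot be improved.

The function $\sin((X-N)/\sqrt N)$ has mean zero under $\mathrm{DN}(N,N)$. Under $\mathrm{Po}(N)$ its mean is $-\frac16e^{-1/2}N^{-1/2}+O(1/N)$, from the characteristic function. So the rate in Theorem 3 cannot be improved either.

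### 7.4 An exceptional set is necessary

Take two independent copies of the last chain, with the second running five times faster, and start from $x=(1,0)$. At $t=\frac15\log N$, the main term in (2) is $\Psi(N^{-1/2})=O(N^{-1/2})$.

However, $V_x(t)_{11}=1-N^{-2/5}$, while $\Sigma_{11}=1$. Apply Theorem 3 to the test function $\cos((X_1-N)/\sqrt N)$. This gives $d_N(x,t)\ge N^{-2/5}/C$. So the error in (2) is not $O(N^{-1/2})$ at every starting point $x\ne c$, even for affine rates.
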